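\documentclass[a4paper,reqno]{article}
\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Lie}{\mathrm{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\tv}{\tilde{\varpi}}

\title{A short derivation of the boundary structure\\ of gravity with gauge and matter fields}
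\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The constraint algebra and the BFV action of four-dimensional Palatini--Cartan gravity coupled to scalar, Yang--Mills and spinor fields are obtained by one short argument, which includes pure gravity. The structural constraints are read as the stationarity of the Hamiltonian constraint along the kernel of the presymplectic form, and no bracket has to be expanded term by term. In the BFV action the representative of the connection is shown to depend necessarily on the ghosts.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the reduced phase space of four-dimensional Palatini--Cartan gravity, coupled to a scalar, a Yang--Mills or a spinor field, on a boundary $\Sigma$ with nondegenerate induced metric. Canepa, Cattaneo and Fila-Robattino \cite{CCF22} established two results about it: (i) the constraints are first class, with explicit Poisson brackets, and (ii) an explicit BFV action solves the classical master equation. Our aim is to prove both for all the couplings at once.

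The existing proofs are computations. In \cite{CCF22} the Hamiltonian vector fields are written out and each bracket is expanded, separately for each theory. The master equation is then checked by matching terms, on top of the corresponding verification for pure gravity in \cite{CCS21a}. The treatment of the standard model in \cite{CCFT23} organizes such sums, but takes these results as input. None of them is assumed here.

Our starting point is that the structural constraints, which select a representative in each leaf of the presymplectic form, say precisely that the Hamiltonian constraint $H_\lambda$ is stationary along the leaf. Brackets can therefore be computed before the reduction, where three facts suffice.
\begin{enumerate}
\item Everything is covariant under bundle automorphisms. This gives all brackets among the gauge and momentum constraints.
\item The Lagrangian is a four-form, so it vanishes on $\Sigma$. Contracting it with a vector field identifies the tangential Einstein equations with the momentum constraint, and this gives the brackets with $H_\lambda$.
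\item Up to multiples of $\lambda$, the Hamiltonian vector field of $H_\lambda$ only shifts the coframe by $d\lambda\,e_n$. Since $\lambda^2=e_n^2=0$, this gives $\{H_\lambda,H_\lambda\}=0$.
\end{enumerate}
For the master equation one further step is needed: we differentiate the equation that defines the structure functions.

Statement (i) is proved as it stands in \cite{CCF22}. Statement (ii) needs one amendment. We keep the symplectic manifold and the formula for the action, but the representative of the connection inserted in that formula must satisfy a structural constraint with an additional term, linear in a ghost momentum. Proposition~\ref{p:needed} shows that the amendment is forced: with the classical representative, which is the literal reading of \cite{CCF22}, the master equation fails already for pure gravity.

Several ingredients are known. For pure gravity, the kernel directions were recognized as an auxiliary field with a nondegenerate quadratic action by Canepa and Cattaneo \cite{CC25}; a similar elimination in the presence of fermions is in \cite{RME22}. The first fact above is the usual moment map argument. The second is a form of Noether's identity, familiar from \cite{LW90,Nes91,OR06}. Brackets are computed on the presymplectic space of tetrad gravity in \cite{Ran08}, and the relations $\lambda^2=e_n^2=0$ are used to cancel individual terms in \cite{CCF22}. As far as we recall, a ghost-dependent structural constraint occurs for pure gravity in connection with the AKSZ construction \cite{CCS21b}, and we claim no priority for it. The contribution of this note is the uniform proof, in particular Lemmas~\ref{l:ham} and~\ref{l:D2}.

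Section~\ref{s:prel} fixes the conventions. The classical structure is treated in Section~\ref{s:class} and the BFV theory in Section~\ref{s:BFV}. Two lemmas of pointwise linear algebra are proved in Appendix~\ref{a:tech}.

\section{Preliminaries}\label{s:prel}

\subsection{The KT construction and the BFV formalism}

In the Kijowski--Tulczyjew (KT) construction \cite{KT79}, the variation of the action yields a one-form $\alpha$ on the space $\tilde F$ of fields restricted to $\Sigma$. The \emph{geometric phase space} is the space of leaves of the kernel of $\tv=\delta\alpha$. We identify it with a \emph{slice} $F\subset\tilde F$, that is, a submanifold meeting each leaf once and transversally.

All Lagrange multipliers are odd. The constraints and their Hamiltonian vector fields are then odd too, and the contractions with these vector fields are commuting even derivations. Let $f,g$ be odd functionals on $\tilde F$. Suppose that at the points of $F$ we have vectors with $\iota_{\bX_f}\tv=\delta f$ and $\iota_{\bX_g}\tv=\delta g$, not necessarily tangent to $F$. Projecting them onto $TF$ along the kernel changes no contraction with $\tv$. Hence the Poisson bracket on $F$ is
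\begin{equation}\label{e:bracket}
\{f,g\}=\iota_{\bX_f}\iota_{\bX_g}\tv=\bX_f(g).
\end{equation}

A \emph{BFV structure} \cite{BF83} consists of a graded manifold, a symplectic form of degree zero, and a Hamiltonian function $S$ of degree one that satisfies the master equation $\{S,S\}=0$.

\subsection{The Palatini--Cartan formalism}

Let $\Sigma$ be an oriented three-manifold without boundary. If it is not compact, the multipliers have compact support. Fix a principal $\mathrm{Spin}(3,1)\times G$-bundle on $\Sigma$; without spinors $\mathrm{SO}(3,1)\times G$ is enough. The Lie algebra $\mathfrak g$ of $G$ carries a nondegenerate invariant pairing $\Tr$. Let $\cV$ be the associated Minkowski bundle, and let $(\cdot,\cdot)$ be the pairing on $\cV$ and on $\wedge^2\cV\cong\mathfrak{so}(\cV)$. We put $\Omega^{i,j}=\Omega^i(\Sigma,\wedge^j\cV)$ and integrate elements of $\Omega^{3,4}$ using the volume element of $\cV$.

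The coframe is $e=dx^ae_a\in\Omega^{1,1}$, and $E\subset\cV$ is the span of $e_1,e_2,e_3$.

\begin{assumption}
The metric $g^\partial_{ab}=(e_a,e_b)$ is nondegenerate.
\end{assumption}

As in \cite{CCF22}, we fix $e_n\in\Gamma(\cV)$ and work on the open set of coframes for which $(e_a,e_n)$ is a frame. Components in this frame are written $Z=Z^{(a)}e_a+Z^{(n)}e_n$.

Signs follow the Koszul rule for the total parity, which is the sum of form degree, internal degree and Grassmann parity. Thus $e$ is even, $e_n$ and connections are odd, and $d,\delta$ are odd and anticommute. Volume factors are removed from the right, so that $\delta$ and Grassmann constants commute with $\int_\Sigma$. An expression linear in an odd parameter is extended to even parameters by linearity over Grassmann constants acting from the left. We call an expression \emph{ultralocal} in some variables if it contains no derivatives of them.

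\subsection{Symmetries}

Write $\cA=(\omega,A)$ for the connection and fix a reference connection $\cA_0=(\omega_0,A_0)$. An odd infinitesimal automorphism of the bundle is a pair $u=(\bc,\xi)$, where $\bc=(c,\mu)$ takes values in $\wedge^2\cV\oplus\mathfrak g$ and $\xi$ is a vector field. It acts on forms with values in associated bundles by
\[
u\cdot T=[\bc,T]-\Lie^{\cA_0}_\xi T,\qquad \Lie^{\cA_0}_\xi=\iota_\xi d_{\cA_0}-d_{\cA_0}\iota_\xi .
\]
With $\bc'=\bc+\iota_\xi(\cA-\cA_0)$, this action and the one on the connection read
\begin{equation}\label{e:action}
u\cdot T=[\bc',T]-\Lie^{\cA}_\xi T,\qquad u\cdot\cA=d_\cA\bc'-\iota_\xi F_\cA .
\end{equation}
The Lie bracket of automorphisms, for which $\frac12[u,u]\cdot T=u\cdot(u\cdot T)$, is given by the standard formula
\begin{equation}\label{e:uu}
\tfrac12[u,u]=\Big(\tfrac12[\bc,\bc]-\Lie^{\cA_0}_\xi\bc+\tfrac12\iota_\xi\iota_\xi F_{\cA_0},\ -\tfrac12[\xi,\xi]\Big).
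\end{equation}
The \emph{horizontal lift} of $\xi$ is $\hat\xi=(-\iota_\xi(\cA-\cA_0),\xi)$, the element with $\bc'=0$.

By \emph{covariance} we mean the following. If a tensor $T$ is built naturally out of some arguments, and $u$ acts on all of them, then $T$ changes by $u\cdot T$. Moreover, $\int_\Sigma u\cdot T=0$ for $T\in\Omega^{3,4}$, by Stokes' theorem.

\section{Scalar, Yang--Mills and spinor fields coupled to gravity}\label{s:class}

\subsection{The first order Lagrangian}

Besides $e$ and $\cA$, the fields are a scalar $\phi$, its partner $\Pi\in\Omega^{0,1}$, the partner $B\in\Omega^{0,2}\otimes\mathfrak g$ of $A$, and an odd Dirac spinor $\psi$ with its conjugate $\bar\psi$ in the dual representation. Let $\gamma$ be the invariant $\cV$-valued gamma matrix. The Lagrangian is
\begin{align*}
\mathcal L={}&\tfrac12e^2F_\omega+\tfrac{\Lambda}{4!}e^4
+\tfrac1{3!}e^3\Pi\,d\phi+\tfrac1{2\cdot4!}e^4(\Pi,\Pi)\\
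&+\Tr\big(\tfrac12e^2BF_A+\tfrac1{2\cdot4!}e^4(B,B)\big)
+\tfrac{i}{2\cdot3!}e^3\big(\bar\psi\gamma\,d_\omega\psi-d_\omega\bar\psi\,\gamma\psi\big).
\end{align*}
Any of the three sectors may be deleted throughout. This gives the theories of \cite{CCF22}, as well as pure gravity.

Set $q=(\omega,A,\phi,\psi,\bar\psi)$ and $\nabla q=(F_\omega,F_A,d\phi,d_\omega\psi,d_\omega\bar\psi)$. Summing over the entries of $q$, we have
\begin{equation}\label{e:shape}
\mathcal L=p\,\nabla q+U,\qquad \alpha=\int_\Sigma p\,\delta q,\qquad \tv=\int_\Sigma\delta p\,\delta q,
\end{equation}
where $p$ and $U$ are polynomials in $e$ whose coefficients are functions of the zero-form fields. A prime on $p$, $U$ or $\mathcal L$ denotes the formal derivative with respect to the even variable $e$. The Einstein form is $\cE=\mathcal L'=p'\nabla q+U'\in\Omega^{3,3}$.

\subsection{Classical boundary structure}

\subsubsection{The geometric phase space}

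\begin{proposition}\label{p:kernel}
The leaves of the kernel of $\tv$ are the orbits of the translations
\begin{equation}\label{e:leaf}
(\omega,\Pi,B)\mapsto(\omega+v,\Pi+\pi,B+\beta),\qquad ev=0,\quad \pi\in\Gamma(E),\quad \beta\in\Gamma(\wedge^2E\otimes\mathfrak g).
\end{equation}
At each point of $\Sigma$, the integrand of $\tv$ is nondegenerate modulo these directions.
\end{proposition}

\begin{proof}
The fields $\Pi$ and $B$ enter $\tv$ only through $p_\phi=\frac1{3!}e^3\Pi$ and $\rho=\frac12e^2B$. These range over all of $\Omega^{3,4}$ and $\Omega^{2,4}\otimes\mathfrak g$, and they determine $\Pi$ and $B$ up to $\pi$ and $\beta$. The connection $\omega$ enters only through $e\,\delta e\,\delta\omega$. So the translations lie in the kernel.

To check nondegeneracy of the quotient we may set the nilpotent coefficients $\psi,\bar\psi$ to zero. The integrand becomes the direct sum
\[
e\,\delta e\,\delta\omega+\delta p_\phi\,\delta\phi+\Tr(\delta\rho\,\delta A)+\tfrac{i}{3!}e^3\,\delta\bar\psi\,\gamma\,\delta\psi .
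\]
The first term is nondegenerate modulo $v$ by Lemma~\ref{l:lin}(a), and the next two are in Darboux form. In the last one, $e^3\gamma$ is Clifford multiplication by a nonzero vector orthogonal to $E$. This vector is not null, because $g^\partial$ is nondegenerate, so $e^3\gamma$ is invertible.
\end{proof}

\subsubsection{The constraints}

Let $\bJ$ be the vector field that acts by $u$ on every field. The constraints are
\[
J(u)=\iota_\bJ\alpha=\int_\Sigma p\,(u\cdot q)=L_c+M_\mu+P_\xi,\qquad H_\lambda=\int_\Sigma\lambda e_n\,\cE ,
\]
where $\lambda$ is an odd function. For $w\in\Omega^{\bullet,2}$ put $\Theta(w)=\bar\psi\gamma[w,\psi]-[w,\bar\psi]\gamma\psi$. Inserting \eqref{e:action} and integrating by parts, we recognize the constraints of \cite{CCF22}:
\begin{align*}
L_c&=\int_\Sigma c\,e\,d_\omega e+\tfrac{i}{2\cdot3!}e^3\Theta(c),\qquad\qquad M_\mu=\int_\Sigma\Tr(\mu\,d_A\rho),\\
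P_\xi&=\int_\Sigma\tfrac12\iota_\xi(e^2)F_\omega+\iota_\xi(\omega-\omega_0)\,e\,d_\omega e+\iota_\xi p_\phi\,d\phi
+\Tr\big(\iota_\xi\rho\,F_A+\iota_\xi(A-A_0)\,d_A\rho\big)\\
&\qquad-\tfrac{i}{2\cdot3!}e^3\big(\bar\psi\gamma\,\Lie^{\omega_0}_\xi\psi-\Lie^{\omega_0}_\xi\bar\psi\,\gamma\psi\big),\\
H_\lambda&=\int_\Sigma\lambda e_n\Big(eF_\omega+\tfrac{\Lambda}{3!}e^3+\tfrac12e^2\Pi\,d\phi+\tfrac1{2\cdot3!}e^3(\Pi,\Pi)
+\Tr\big(eBF_A+\tfrac1{2\cdot3!}e^3(B,B)\big)\\
&\qquad\qquad\quad+\tfrac i4e^2\big(\bar\psi\gamma\,d_\omega\psi-d_\omega\bar\psi\,\gamma\psi\big)\Big).
\end{align*}
Of these expressions only the last is used below, and only for the choice of representatives.

\begin{lemma}\label{l:cov}
On $\tilde F$ we have $\iota_\bJ\tv=\delta J(u)$, so that $J(u)$ is constant on the leaves. Moreover,
\begin{equation}\label{e:cov}
\bJ\big(J(u)\big)=-J([u,u]),\qquad
\bJ(H_\lambda)=-\int_\Sigma\big(u\cdot(\lambda e_n)\big)\,\cE,\qquad
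\int_\Sigma\iota_\xi e\;\cE=J(\hat\xi).
\end{equation}
\end{lemma}

\begin{proof}
By covariance, the Lie derivative $\iota_\bJ\delta\alpha-\delta\iota_\bJ\alpha$ vanishes, which is the first claim. Likewise $J(u_1)$ is invariant if $u$ acts on the fields and on $u_1$, and $H_\lambda$ is invariant if $u$ acts on the fields and on $\lambda e_n$. This gives the first two identities in \eqref{e:cov}.

For the third, the four-form $\mathcal L$ vanishes on $\Sigma$. By the Leibniz rule,
\[
0=\iota_\xi\mathcal L=\iota_\xi e\;\cE+p\,\iota_\xi\nabla q .
\]
By \eqref{e:action} we have $\hat\xi\cdot q=-\iota_\xi\nabla q$, and the claim follows.
\end{proof}

\subsubsection{Choice of representatives via constraints}

Put $\cT=e_n\big(d_\omega e+\frac i4\Theta(e^2)\big)$ and $F_A=\frac12dx^adx^bF_{ab}$. The \emph{structural constraints} of \cite{CCF22} are\footnote{With the $dx^a$ pulled out to the left, the last two read $(e,\Pi)=d\phi$ and $F_A+\frac12(e^2,B)=0$. The equation for $\Pi$ appears in \cite{CCF22} with both signs.}
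\begin{equation}\label{e:struct}
\cT\in e\,\Omega^{1,1},\qquad (e_a,\Pi)=\partial_a\phi,\qquad (e_ae_b,B)=F_{ab}.
\end{equation}

\begin{theorem}\label{t:slice}
Equations \eqref{e:struct} hold if and only if $H_\lambda$ is stationary along the leaf for every $\lambda$. They define a slice $F$.
\end{theorem}

\begin{proof}
Apply \eqref{e:leaf}, with $\pi=\pi^ae_a$ and $\beta=\frac12\beta^{ab}e_ae_b$. We have $F_{\omega+v}=F_\omega+d_\omega v+\frac12[v,v]$, and $ev=0$ implies $e\,d_\omega v=v\,d_\omega e$. Treating the matter terms with Lemma~\ref{l:matter}, we find that $H_\lambda$ changes by
\begin{equation}\label{e:quad}
\begin{split}
\int_\Sigma\lambda\Big(\tfrac12e_ne[v,v]-v\,\cT\Big)
&+\int_\Sigma\lambda e_n\frac{e^3}{3!}\Big(\tfrac12(\pi,\pi)+\pi^a\big((e_a,\Pi)-\partial_a\phi\big)\Big)\\
&+\int_\Sigma\lambda e_n\frac{e^3}{3!}\Tr\Big(\tfrac12(\beta,\beta)+\tfrac12\beta^{ab}\big((e_ae_b,B)-F_{ab}\big)\Big).
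\end{split}
\end{equation}
By Lemma~\ref{l:lin}(a), the linear part vanishes exactly when \eqref{e:struct} holds. The quadratic part is pointwise nondegenerate: in $v$ by Lemma~\ref{l:lin}(b), and in $\pi,\beta$ because $g^\partial$ is. Hence each leaf has exactly one stationary point, and it is nondegenerate.
\end{proof}

\subsubsection{Poisson brackets of the constraints}

Let $\bE$ be the odd vector field with $\bE(e)=d\lambda\,e_n$ and no other component. The next lemma replaces the computation of the Hamiltonian vector field of $H_\lambda$. The extra term $h$ is allowed for later use.

\begin{lemma}\label{l:ham}
Let $\cH=H_\lambda+\int_\Sigma\lambda h$, where $h$ is ultralocal in the fields and independent of $\lambda$. At a point of $\tilde F$ where $\cH$ is stationary along the leaf for every $\lambda$, there is a vector $\bH$ with
\[
\iota_\bH\tv=\delta\cH,\qquad \tfrac12\iota_\bH\iota_\bH\tv=\bE(\cH).
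\]
Moreover, $\bE(H_\lambda)=0$ everywhere.
\end{lemma}

\begin{proof}
Derivatives of the variations enter $\delta\cH$ only through $\delta\nabla q$, which equals $-d_\cA\delta q$ up to terms ultralocal in the variations. Integration by parts turns this contribution into $\int_\Sigma d_\cA(\lambda e_np')\,\delta q$. Therefore
\[
\delta\cH=\int_\Sigma d\lambda\,e_n\,p'\,\delta q+\int_\Sigma\lambda\theta=\iota_\bE\tv+\int_\Sigma\lambda\theta,
\]
where the one-form $\theta$ is ultralocal in the variations and independent of $\lambda$.

Both $\delta\cH$ and $\iota_\bE\tv$ annihilate the kernel of $\tv$, so $\theta$ does. By Proposition~\ref{p:kernel}, $\theta$ is pointwise the contraction of the integrand of $\tv$ with some vector $\bY$. Take $\bH=\bE+\lambda\bY$.

Now $\iota_\bE\iota_\bE\tv=0$ because $\bE(q)=0$. Also $\iota_{\lambda\bY}\iota_{\lambda\bY}\tv=0$, because $\tv$ is ultralocal and $\lambda^2=0$. Hence $\frac12\iota_\bH\iota_\bH\tv=\iota_\bE\iota_\bH\tv=\bE(\cH)$. Finally,
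\[
\bE(H_\lambda)=\int_\Sigma\lambda e_n\,d\lambda\,e_n\,\mathcal L''=0,
\]
since $e_n^2=0$.
\end{proof}

\begin{theorem}\label{t:first}
The constraints $L_c$, $M_\mu$, $P_\xi$, $H_\lambda$ are first class on $F$, so they define a coisotropic submanifold. With $X=[c,\lambda e_n]$ and $Y=\Lie^{\omega_0}_\xi(\lambda e_n)$, their brackets are\footnote{In \cite{CCF22} the bracket of a constraint with itself denotes one half of \eqref{e:bracket}, whence the factors $\frac12$ on the left.}
\begin{gather*}
\tfrac12\{L_c,L_c\}=-\tfrac12L_{[c,c]},\qquad \tfrac12\{M_\mu,M_\mu\}=-\tfrac12M_{[\mu,\mu]},\qquad \{L_c,M_\mu\}=0,\\
\{L_c,P_\xi\}=L_{\Lie^{\omega_0}_\xi c},\qquad \{M_\mu,P_\xi\}=M_{\Lie^{A_0}_\xi\mu},\\
\tfrac12\{P_\xi,P_\xi\}=\tfrac12P_{[\xi,\xi]}-\tfrac12L_{\iota_\xi\iota_\xi F_{\omega_0}}-\tfrac12M_{\iota_\xi\iota_\xi F_{A_0}},\\
\{L_c,H_\lambda\}=-P_{X^{(a)}}+L_{X^{(a)}(\omega-\omega_0)_a}+M_{X^{(a)}(A-A_0)_a}-H_{X^{(n)}},\\
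\{P_\xi,H_\lambda\}=P_{Y^{(a)}}-L_{Y^{(a)}(\omega-\omega_0)_a}-M_{Y^{(a)}(A-A_0)_a}+H_{Y^{(n)}},\\
\{M_\mu,H_\lambda\}=0,\qquad \{H_\lambda,H_\lambda\}=0 .
\end{gather*}
\end{theorem}

\begin{proof}
By Theorem~\ref{t:slice}, Lemma~\ref{l:ham} applies on $F$ with $h=0$, and it gives $\{H_\lambda,H_\lambda\}=0$. Define a vector field $\zeta$ and a function $\kappa$, both even, by
\begin{equation}\label{e:zeta}
u\cdot(\lambda e_n)=X-Y=\iota_\zeta e+\kappa\,e_n .
\end{equation}
By \eqref{e:bracket} and Lemma~\ref{l:cov},
\begin{equation}\label{e:JH}
\{J(u),J(u)\}=-J([u,u]),\qquad \{J(u),H_\lambda\}=\bJ(H_\lambda)=-J(\hat\zeta)-H_\kappa .
\end{equation}
Insert \eqref{e:uu} and separate the terms according to their degrees in $c$, $\mu$ and $\xi$.
\end{proof}

\section{BFV formalism}\label{s:BFV}

\subsection{The classical master equation}

We now regard $u=(c,\mu,\xi)$ and $\lambda$ as ghosts of degree one. Their momenta, of degree $-1$, are $c^\dag\in\Omega^{3,2}$, $\mu^\dag\in\Omega^{3,4}\otimes\mathfrak g$, $\xi^\dag\in\Omega^1(\Sigma)\otimes\Omega^{3,4}$ and $\lambda^\dag\in\Omega^{3,4}$. Write $\langle u,u^\dag\rangle=c\,c^\dag+\Tr(\mu\mu^\dag)+\xi^a\xi_a^\dag$ and set
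\begin{align}
\varpi&=\tv+\int_\Sigma\langle\delta u,\delta u^\dag\rangle+\delta\lambda\,\delta\lambda^\dag,\notag\\
S&=J(u)+H_\lambda+\int_\Sigma\big\langle\tfrac12[u,u]+\hat\zeta,\,u^\dag\big\rangle+\kappa\,\lambda^\dag .\label{e:S}
\end{align}
By \eqref{e:uu} and \eqref{e:zeta}, the last integrand is
\begin{align*}
&\big(\tfrac12[c,c]-\Lie^{\omega_0}_\xi c+\tfrac12\iota_\xi\iota_\xi F_{\omega_0}\big)c^\dag
+\Tr\Big(\big(\tfrac12[\mu,\mu]-\Lie^{A_0}_\xi\mu+\tfrac12\iota_\xi\iota_\xi F_{A_0}\big)\mu^\dag\Big)-\tfrac12[\xi,\xi]^a\xi^\dag_a\\
&\qquad+(X-Y)^{(a)}\Big(\xi^\dag_a-(\omega-\omega_0)_ac^\dag-\Tr\big((A-A_0)_a\mu^\dag\big)\Big)+(X-Y)^{(n)}\lambda^\dag .
\end{align*}
So \eqref{e:S} is the action of \cite{CCF22}.\footnote{The spinor term displayed in the BFV action of \cite{CCF22} is the bulk Lagrangian, evidently a misprint for the spinor terms of $L_c+P_\xi+H_\lambda$.}

Decompose $u\cdot e_n=\chi^ae_a+\chi^ne_n$. The coefficients are ultralocal in $e$, and
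\begin{equation}\label{e:chi}
\zeta=-\lambda\chi,\qquad \kappa=-\xi(\lambda)-\lambda\chi^n,\qquad\text{where }\chi=\chi^a\partial_a .
\end{equation}
Let $\mathcal F$ be the space of fields, ghosts and momenta that satisfy \eqref{e:struct} with its first condition replaced by
\begin{equation}\label{e:structBFV}
\cT+\iota_\chi c^\dag\in e\,\Omega^{1,1}.
\end{equation}

\begin{theorem}\label{t:BFV}
The space $\mathcal F$ is symplectomorphic to the product of $F$ with the cotangent bundle of the space of ghosts, and $(\mathcal F,\varpi,S)$ is a BFV structure on $\Sigma$.
\end{theorem}

The proof uses the odd derivation $D$ that equals $\bJ+\bE$ on the fields, vanishes on the ghost momenta, and acts on the ghosts by
\[
Du=\tfrac12[u,u]+\hat\zeta,\qquad D\lambda=\kappa .
\]

\begin{lemma}\label{l:D2}
$D^2\lambda=0$ and $D^2u=0$.
\end{lemma}

\begin{proof}
With $\nu=\lambda e_n$, equation \eqref{e:zeta} reads $D\nu+\iota_\zeta e=u\cdot\nu$. We apply $D$ to both sides. On the left, $\iota_\zeta$ is odd and $De=u\cdot e+d\lambda\,e_n$, so we obtain
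\[
(D^2\lambda)\,e_n+\iota_{D\zeta}e-\iota_\zeta(u\cdot e)-\zeta(\lambda)\,e_n .
\]
By \eqref{e:chi} we have $\lambda\zeta=0$, and hence $\hat\zeta\cdot\nu=-\iota_\zeta d_\omega(\lambda e_n)=-\zeta(\lambda)e_n$. On the right we thus obtain
\begin{align*}
(Du)\cdot\nu-u\cdot D\nu&=u\cdot(u\cdot\nu-D\nu)+\hat\zeta\cdot\nu=u\cdot(\iota_\zeta e)-\zeta(\lambda)\,e_n\\
&=\iota_{u\cdot\zeta}e-\iota_\zeta(u\cdot e)-\zeta(\lambda)\,e_n ,
\end{align*}
where $u$ acts on vector fields by $-\Lie_\xi$. Since $(e_a,e_n)$ is a frame, comparison gives $D^2\lambda=0$ and $D\zeta=u\cdot\zeta$.

Now $D$ acts as $u$ on both $\zeta$ and $\cA$. Covariance of the horizontal lift therefore gives $D\hat\zeta=[u,\hat\zeta]$. By the Jacobi identity,
\[
D^2u=[Du,u]+[u,\hat\zeta]=\tfrac12[[u,u],u]+[\hat\zeta,u]+[u,\hat\zeta]=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:BFV}]
Put $\cH=S-J(u)$. By \eqref{e:chi}, $\cH$ has the form required in Lemma~\ref{l:ham}, up to terms that contain only ghosts and their momenta. Under \eqref{e:leaf} it changes by \eqref{e:quad} plus
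\[
-\int_\Sigma\iota_\zeta v\;c^\dag=-\int_\Sigma\lambda\,v\,\iota_\chi c^\dag ,
\]
where we used that the four-form $v\,c^\dag$ vanishes. This only replaces $\cT$ by $\cT+\iota_\chi c^\dag$ in the linear part of \eqref{e:quad}. So $\mathcal F$ is the stationary locus of $\cH$, and it is a slice for $\varpi$. This proves the first claim and makes Lemma~\ref{l:ham} applicable on $\mathcal F$.

We compute $\frac12\{S,S\}$ by \eqref{e:bracket}. The Hamiltonian vector field of $S$ has field components $\bJ+\bH$. By Lemmas~\ref{l:cov} and~\ref{l:ham} they contribute
\[
\tfrac12\iota_{\bJ+\bH}\iota_{\bJ+\bH}\tv=-\tfrac12J([u,u])+\bJ(\cH)+\bE(\cH).
\]
The ghost part of $\varpi$ is in Darboux form, and the ghost components of the Hamiltonian vector field are $Du$ and $D\lambda$. So this part contributes the derivative of $S=J(u)+\cH$ along these two components, in which the term $J(u)$ gives $J(Du)=\frac12J([u,u])+J(\hat\zeta)$. Adding up,
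\[
\tfrac12\{S,S\}=J(\hat\zeta)+D\cH=J(\hat\zeta)+DH_\lambda+\int_\Sigma\langle D^2u,u^\dag\rangle+(D^2\lambda)\,\lambda^\dag .
\]
The integral vanishes by Lemma~\ref{l:D2}. By \eqref{e:cov} and \eqref{e:zeta}, the identity $\bJ(H_\lambda)=-J(\hat\zeta)-H_\kappa$ holds on all of $\tilde F$. Hence
\[
DH_\lambda=H_\kappa+\bJ(H_\lambda)+\bE(H_\lambda)=-J(\hat\zeta),
\]
and $\{S,S\}=0$.
\end{proof}

\begin{remark}
The proofs are unchanged if $\phi$ and $\psi$ take values in representations of $G$, and if an invariant term $e^4V(\phi,\psi,\bar\psi)$ is added to $\mathcal L$. Indeed \eqref{e:shape} still holds, and in \eqref{e:struct} one only has to replace $\partial_a\phi$ by its covariant derivative.
\end{remark}

\subsection{The role of the representative}

This subsection is not needed for the theorems above. It compares Theorem~\ref{t:BFV} with the literal statement of \cite{CCF22}. Let $S^\flat$ be the expression \eqref{e:S} evaluated on the classical representative \eqref{e:struct}. Both $S$ and $S^\flat$ are functions on the product of $F$ with the cotangent bundle of the ghosts.

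Take $t^a$ and $\mathsf w$ from Lemma~\ref{l:lin}, and write $L_c=\int_\Sigma c\,\mathcal G$. Define the odd $y^a$ by $t^ac^\dag=y^a\mathsf w$ and the even $z^a$ by $t^a\mathcal G=z^a\mathsf w$. Indices are lowered with $g^\partial$.

\begin{proposition}\label{p:needed}
We have $S=S^\flat-\frac14\int_\Sigma\lambda\,(\chi^ay_a)^2\,\mathsf w$, and $\{S^\flat,S^\flat\}\neq0$.
\end{proposition}

\begin{proof}
At the classical representative $v\,\cT=0$. So $S-S^\flat$ is the integral of $\lambda$ times the stationary value of
\[
\tfrac12e_ne[v,v]-v\,\iota_\chi c^\dag=\big((\tr\sigma)^2-\tr\sigma^2+\sigma_{ab}m^{ab}\big)\mathsf w ,
\]
where $v=dx^a\sigma_{ab}t^b$ and $m^{ab}=\frac12(\chi^ay^b+\chi^by^a)$. The stationary point is $\sigma=\frac12m-\frac14(\tr m)g^\partial$, where the coefficient of $\mathsf w$ equals $\frac14\tr m^2-\frac18(\tr m)^2$. Since $\chi$ and $y$ are odd, $\tr m^2=-\frac12(\chi^ay_a)^2$. This gives the formula.

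Consider now the part of $\{S,S\}=0$ that is linear in the ghost momenta. The term $S-S^\flat$ enters it only through the ghost part of its bracket with $L_c$, which replaces one $c^\dag$ by $\pm\mathcal G$. So the part of $\{S^\flat,S^\flat\}$ linear in the momenta is
\[
\pm\int_\Sigma\lambda\,(\chi^ay_a)(\chi^bz_b)\,\mathsf w .
\]
This is not zero. As $c$ varies, $[c,e_n]$ ranges over $e_n^\perp$, so $\chi$ spans at least a plane. The value of $y$ at a point is arbitrary. So is that of $z$: for $n\perp E$, adding $dx^ak_{ab}(g^\partial)^{bl}e_l\,n$ to $\omega$ changes $z$ by a nonzero multiple of the dual of the antisymmetric part of $k$, and $\mathcal G$ is constant on the leaves.
\end{proof}

\begin{remark}
In \cite{CCF22} the components of the Hamiltonian vector fields along the kernel of $\tv$ are discarded. This is legitimate at points where the functional being differentiated is stationary along the leaves. For $S$ these are the points of $\mathcal F$, because of the term $-\iota_\zeta(\omega-\omega_0)\,c^\dag$.
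\end{remark}

\appendix
\section{Technical results}\label{a:tech}

Both lemmas are pointwise statements. Let $\epsilon$ be the Levi-Civita tensor of $g^\partial$ and put $t^a=\frac12\epsilon^{akl}e_ke_l$. Traces are taken with $g^\partial$.

\begin{lemma}\label{l:lin}
Let $\mathcal K=\{v\in\Omega^{1,2}: ev=0\}$.
\begin{enumerate}
\item[(a)] Multiplication by $e$ is injective on $\Omega^{1,1}$. The space $\mathcal K$ has rank six, and its annihilator under the wedge pairing $\Omega^{1,2}\times\Omega^{2,2}\to\Omega^{3,4}$ is $e\,\Omega^{1,1}$.
\item[(b)] The elements of $\mathcal K$ are the forms $v=dx^a\sigma_{ab}t^b$ with $\sigma$ symmetric. There is a nowhere vanishing $\mathsf w\in\Omega^{3,4}$, depending only on $e$ and $e_n$, such that
\[
\tfrac12e_ne[v,v]=\big((\tr\sigma)^2-\tr\sigma^2\big)\,\mathsf w .
\]
This quadratic form is nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
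(a) Let $f=dx^af_a\in\Omega^{1,1}$ with $ef=0$, that is, $e_af_b=e_bf_a$ for all $a,b$. Multiplying by $e_b$ shows that $f_b$ lies in the span of $e_a$ and $e_b$ for both values of $a\ne b$. So $f_b=r_be_b$, without summation. Then $r_a=-r_b$ for all $a\neq b$, and since there are three indices, $f=0$. The wedge pairings into $\Omega^{3,4}$ are perfect, so $\mathcal K$ is the annihilator of $e\,\Omega^{1,1}$ and has rank $18-12=6$.

(b) The form $e\,t^b$ is a nonzero multiple of $dx^b\,e_1e_2e_3$, with a factor independent of $b$. So $dx^a\sigma_{ab}t^b$ lies in $\mathcal K$ when $\sigma$ is symmetric, and by (a) these forms exhaust $\mathcal K$.

The $t^a$ span $\mathfrak{so}(E)$, and $[t^k,t^l]$ is a fixed nonzero multiple of $\epsilon^{kl}{}_mt^m$. Hence $e_ne[v,v]$ is a nonzero multiple of
\[
\epsilon^{abm}\epsilon^{kl}{}_m\,\sigma_{ak}\sigma_{bl}=\pm\big((\tr\sigma)^2-\tr\sigma^2\big).
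\]
If $\sigma$ is in the radical of this form, then $\sigma=(\tr\sigma)g^\partial$. Taking the trace gives $\tr\sigma=0$, so $\sigma=0$.
\end{proof}

\begin{lemma}\label{l:matter}
For $\nu=\lambda e_n$ and $v\in\mathcal K$ we have
\[
\tfrac12e^2e_a\,d\phi=-\tfrac1{3!}e^3\,\partial_a\phi,\qquad
e\,e_ae_bF_A=-\tfrac1{3!}e^3F_{ab},\qquad
\nu e^2\,\Theta(v)=v\,\nu\,\Theta(e^2).
\]
\end{lemma}

\begin{proof}
The first two identities follow from $\frac1{3!}e^3=(dx^1e_1)(dx^2e_2)(dx^3e_3)$, together with $e_1dx^1=-dx^1e_1$ and $e_1e_2\,dx^1dx^2=-(dx^1e_1)(dx^2e_2)$ and their permutations.

By linearity, it is enough to prove the third with $v$ replaced by an even $w$ satisfying $ew=0$. Let $\mathsf v_k$ be an orthonormal frame of $\cV$, and let $j_k$ be the odd derivation given by contraction with $\mathsf v_k$. The anticommutator of $\gamma^k$ with $[\gamma^l,\gamma^m]$ is totally antisymmetric. So on even elements of $\Omega^{\bullet,2}$ the map $\Theta$ agrees with an operator
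\[
T=\tau^{klm}\,\mathsf v_k\,j_lj_m ,
\]
where $\tau$ is even and totally antisymmetric.

Put $f=\nu e^2\mathsf v_k$. Since $\wedge^5\cV=0$, both $f\,j_mw$ and $(j_lf)\,w$ vanish. Applying $j_l$ to the first and $j_m$ to the second gives
\[
f\,j_lj_mw=(j_lf)(j_mw)=(j_lj_mf)\,w .
\]
Contract with $\tau^{klm}$. The terms in which a contraction hits $\mathsf v_k$ drop out by antisymmetry, and we get $\nu e^2\,Tw=T(\nu e^2)\,w$. By the Leibniz rule, $T(\nu e^2)-\nu\,T(e^2)$ is a multiple of $e$, so its product with $w$ vanishes.
\end{proof}

\end{document}
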